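\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tU}{\widetilde U}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newenvironment{stmt}[1]{\textbf{#1.}\ \itshape}{\par\smallskip}

\begin{document}

\title[Strongly typical representations]{A short proof of Gorelik's theorem on strongly typical representations}
\author{Claude}
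\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same for all types, of Gorelik's equivalence between strongly typical representations of a basic classical Lie superalgebra and representations of its even part. The annihilation theorem and the existence of perfect mates, on which the original proof rests, become corollaries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
I.~Penkov and V.~Serganova~\cite{PS} used $D$-modules to identify typical representations of a basic classical Lie superalgebra of type I with representations of its even part. Penkov~\cite{P} treated generic central characters in type II. M.~Gorelik~\cite{G3} then obtained such an equivalence in all types and for all strongly typical central characters. Her proof depends on the main results of~\cite{G2}, and the later accounts known to us (for instance~\cite{CC}) quote the theorem from these two papers. Here we prove it directly.

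\subsection{}\label{notation}
Write $\tU$ and $U$ for the enveloping algebras of a basic classical Lie superalgebra $\fg=\fg_0\oplus\fg_1$ and of $\fg_0$, and $\tZ$ and $Z$ for their centres. Put $\Ind N:=\tU\otimes_U N$. A maximal ideal $\tchi$ of $\tZ$ is \emph{strongly typical} if $T^2\notin\tchi$, where $T$ is the ghost element of~\cite{G1}; see~\ref{centre}.

If $\fm$ is a maximal ideal of $\tZ$ or of $Z$, the \emph{$\fm$-component} $X_{\fm}$ of a module $X$ consists of the vectors killed by some power of $\fm$. Given maximal ideals $\tchi\subset\tZ$ and $\chi\subset Z$, let $\tC_r$ be the category of $\tU$-modules killed by $\tchi^r$, and let $\tC_\infty$ be the category of those equal to their $\tchi$-component. Define the categories $\cC_r$, $\cC_\infty$ of $U$-modules in the same way, using $\chi$. The prefix $\gr$ indicates $\mathbb Z_2$-graded modules and even maps.

The following is the main theorem of~\cite{G3}.

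\subsubsection{}\label{main}
\begin{stmt}{Theorem}
For every strongly typical $\tchi$ there is a maximal ideal $\chi$ of $Z$ such that
\[
\Psi:\tN\mapsto \tN_\chi,\qquad \Phi:N\mapsto(\Ind N)_{\tchi}
\]
are mutually quasi-inverse equivalences between $\gr\tC_\infty$ and $\gr\cC_\infty$. For each $r\ge1$ they restrict to equivalences between $\gr\tC_r$ and $\gr\cC_r$. The same holds for non-graded modules.
\end{stmt}

Call such a $\chi$ \emph{suitable}. Gorelik also shows that $\chi$ is suitable whenever there is a projective Verma module $\tM$, killed by $\tchi$, such that $\tM_\chi$ is a Verma $\fg_0$-module generating $\tM$. We recover this criterion, together with its converse, in Sect.~\ref{suitable}. The weakly atypical example of~\cite{G3}, Sect.~4 is a separate result and is not considered here.

\subsection{}
In~\cite{G3} the equivalence comes from a Morita equivalence between algebras of locally finite endomorphisms of Verma modules. Identifying these algebras requires theorems of Kostant and Joseph for $\fg_0$, and two results of~\cite{G2}: the equality $\Ann\tM=\tU\tchi$, and the surjectivity of the map from $\tU$ to the locally finite endomorphisms of $\tM$. These in turn use PRV determinants and the construction of perfect mates, which is done partly case by case.

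We use none of this. Apart from the PBW theorem, the proof of Theorem~\ref{main} quotes only the description of the two centres and Duflo's theorem for $\fg_0$. It is based on two observations.

The first is that $\chi$ can be found by maximizing a Euclidean inner product on the finite set of weights $\frac12\sum\pm\beta$, where $\beta$ runs over the positive odd roots. For this $\chi$ both functors take Verma modules to Verma modules.

The second is that the relative trace $\tau:Z\to\tZ$ converts questions about an arbitrary module in $\tC_1$ into questions about central elements. A central element acts on all of $\tC_1$ by one scalar, so it can be evaluated on a single Verma module. This replaces the annihilation theorem.

\subsection{}
Gorelik remarks in~\cite{G3}, 3.5.2 that an independent proof of the formula $\Phi(\tM_\chi)\cong\tM$ should lead to a direct proof of her theorem; we follow this route. Testing functors on a Verma module goes back to Bernstein and Gelfand~\cite{BG}. For an equivalence of regular strongly typical blocks of $\mathcal O$ for $\mathfrak q(n)$, proved with Harish-Chandra bimodules, see~\cite{FM}. The comparison of lengths in~\ref{choice} is modelled on Jantzen's translation principle~\cite{J}. The Frobenius structure of $U\subset\tU$ is due to Bell and Farnsteiner~\cite{BF}. Relative traces are a classical tool (see~\cite{Hi}), and a similar map from $Z$ to the anticentre appears in~\cite{G1}, 3.3.

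\section{Preliminaries}

\subsection{Conventions}\label{conv}
We work over $\mathbb C$, and $\fg$ is one of
\begin{gather*}
\mathfrak{gl}(m,n),\quad \mathfrak{sl}(m,n)\ (m\ne n),\quad \mathfrak{psl}(n,n)\ (n>1),\\
\mathfrak{osp}(m,2n),\quad D(2,1,\alpha),\quad F(4),\quad G(3).
\end{gather*}
Thus $\fg_0$ is reductive and acts semisimply on $\fg$, and $\fg$ carries a non-degenerate even invariant form, which is symplectic on $\fg_1$. Modules are non-graded unless we say otherwise.

Fix a triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ defined by a regular element $h\in\fh$, and put $\fb=\fh\oplus\fn^+$. Call $\operatorname{Re}\nu(h)$ the \emph{height} of $\nu\in\fh^*$. Let $W$ be the Weyl group of $\fg_0$ and $(-,-)$ the induced $W$-invariant form on $\fh^*$. Let $\Delta_1^+$ be the positive odd roots, counted with multiplicity. Let $\rho_0,\rho_1$ be the half-sums of the positive even and odd roots, and put $\rho=\rho_0-\rho_1$.

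We use shifted notation: $\tM(\lambda)$ is the Verma $\fg$-module of highest weight $\lambda-\rho$, and $M(\mu)$ is the Verma $\fg_0$-module of highest weight $\mu-\rho_0$. Every endomorphism of a Verma module is a scalar.

Let $R$ be $Z$ or $\tZ$. Call a module \emph{$R$-finite} if each vector is killed by a finite product of maximal ideals of $R$. By the Chinese remainder theorem, such a module is the direct sum of its components, and taking a component is exact on such modules. Moreover, given one product $I$ of maximal ideals and a maximal ideal $\fm$, some element of $R$ acts as the projection onto the $\fm$-component on every module killed by $I$.

\subsection{Quoted results}
Put $\tchi_\lambda:=\Ann_{\tZ}\tM(\lambda)$ and $\chi_\mu:=\Ann_Z M(\mu)$.

\subsubsection{}\label{centre}
By Harish-Chandra's theorem, $Z\cong S(\fh)^W$. So every maximal ideal of $Z$ is some $\chi_\mu$, and $\chi_\mu=\chi_\nu$ iff $\nu\in W\mu$.

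The algebra $\tZ$ is purely even, and its action on the modules $\tM(\lambda)$ embeds it into $S(\fh)^W$. Under this embedding $T^2$ goes to $t^2$, where $t(\lambda)=\prod_{\beta\in\Delta_1^+}(\lambda,\beta)$, and the image contains $t^2S(\fh)^W$ (see~\cite{K}, \cite{G1}, Sect.~4, and~\cite{M2}, Ch.~13). Hence $\tZ[T^{-2}]\cong S(\fh)^W[t^{-2}]$. A strongly typical ideal therefore has the form $\tchi=\tchi_\lambda$, where
\begin{equation}\label{orbit}
(\lambda,\beta)\ne0\ \text{ for all }\beta\in\Delta_1^+,
\qquad
\tchi_\nu=\tchi\iff\nu\in W\lambda .
\end{equation}
We fix such $\tchi$ and $\lambda$ from now on.

\subsubsection{}\label{duflo}
Duflo's theorem (\cite{D}, 8.4.3) states that $\Ann_U M(\mu)=U\chi_\mu$.

\subsection{Verma flags}
Let $\Sigma$ be the multiset of the weights $\frac12\sum_{\beta\in\Delta_1^+}\pm\beta$, one for each choice of signs. It is stable under $-1$. It is also stable under $W$, which permutes the pairs $\pm\beta$. The next lemma is standard (cf.~\cite{M1}, 3.2).

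\subsubsection{}\label{flags}
\begin{stmt}{Lemma}
For $\nu\in\fh^*$, the $\fg_0$-module $\tM(\nu)$ has a filtration with factors $M(\nu+\sigma)$, $\sigma\in\Sigma$. The $\fg$-module $\Ind M(\nu)$ has a filtration with factors $\tM(\nu-\sigma)$, $\sigma\in\Sigma$.
\end{stmt}

\begin{proof}
By PBW, $\tM(\nu)$ is free over $U(\fn_0^-)$ on vectors of weights $\nu+\sigma-\rho_0$. List them by decreasing height. The initial segments of the list generate the first filtration.

Next, $\Ind M(\nu)$ is induced from the finite dimensional $\fb$-module $U(\fb)\otimes_{U(\fb_0)}\mathbb C_{\nu-\rho_0}$, whose weights are $\nu-\sigma-\rho$. Filtering this module by height gives the second filtration.
\end{proof}

\subsection{The relative trace}
We include a proof of the following result of~\cite{BF} (see also~\cite{G1}, 3.2).

\subsubsection{}\label{frob}
\begin{stmt}{Lemma}
There exist a $U$-bimodule map $E:\tU\to U$, a homogeneous basis $\{x_i\}$ of the right $U$-module $\tU$, and elements $y_i\in\tU$ of the same parity as $x_i$, such that for all $u\in\tU$
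\begin{equation}\label{dual}
u=\sum_i x_iE(y_iu)=\sum_iE(ux_i)y_i .
\end{equation}
\end{stmt}

\begin{proof}
Choose a basis of $\fg_1$; its size $d$ is even. The ordered monomials $x_I$, $I\subseteq\{1,\dots,d\}$, form a basis of $\tU$ over $U$ on either side. Let $E(u)$ be the coefficient of the top monomial in the right basis. Since $\fg_0$ acts trivially on $\Lambda^d\fg_1$, the top monomial commutes with $U$ modulo the sub-bimodule spanned by the shorter ones. So $E$ is an even bimodule map.

Let $I'$ be the complement of $I$ and put $G_{IJ}=E(x_{I'}x_J)$. For $|J|\le|I|$ one has $G_{IJ}=\pm\delta_{IJ}$, so the matrix $G$ is invertible over $U$. Its entries, and hence those of $G^{-1}$, vanish unless $|I|\equiv|J|$ modulo $2$. The elements $y_I=\sum_J(G^{-1})_{IJ}\,x_{J'}$ thus have the right parity, form a left basis, and satisfy $E(y_Ix_J)=\delta_{IJ}$. This gives~\eqref{dual}.
\end{proof}

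\subsubsection{}\label{trace}
By~\eqref{dual}, in $\tU\otimes_U\tU$ one has
\[
\sum_i ux_i\otimes y_i=\sum_{i,j}x_jE(y_jux_i)\otimes y_i=\sum_jx_j\otimes y_ju .
\]
This has two consequences. First, for $z\in Z$ we may apply the well-defined map $a\otimes b\mapsto azb$. It shows that the even element
\[
\tau(z):=\sum_i x_izy_i
\]
belongs to $\tZ$. Second, a $U$-map $\phi$ from a $\tU$-module $\tN$ to a $U$-module $N$ gives a $\tU$-map
\[
\widehat\phi:\tN\to\Ind N,\qquad v\mapsto\sum_i x_i\otimes\phi(y_iv).
\]
Define a $U$-map $\pi:\Ind N\to N$ by $\pi(u\otimes v)=E(u)v$. By~\eqref{dual}, $\pi\widehat\phi=\phi$, and $\widehat{\pi\psi}=\psi$ for every $\tU$-map $\psi:\tN\to\Ind N$.

\subsection{Finiteness}
For $\nu\in\fh^*$ put $I_\nu:=\prod_{\sigma\in\Sigma}\tchi_{\nu-\sigma}$. By Lemma~\ref{flags} this ideal kills $\Ind M(\nu)$.

\subsubsection{}\label{test}
\begin{stmt}{Lemma}
Let $u\in\tU$ and let $N$ be a $U$-module killed by $\chi_\nu$. If $u\otimes M(\nu)=0$ in $\Ind M(\nu)$, then $u\in\tU\chi_\nu$, and so $u\otimes N=0$ in $\Ind N$. If $u$ kills $\Ind M(\nu)$, then it kills $\Ind N$.
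\end{stmt}

\begin{proof}
Write $u=\sum x_iu_i$ with $u_i\in U$. If $u\otimes M(\nu)=0$, then each $u_i$ kills $M(\nu)$, so it lies in $U\chi_\nu$ by~\ref{duflo}. For the last claim apply this to $uu'$ for all $u'\in\tU$.
\end{proof}

\subsubsection{}\label{finite}
\begin{stmt}{Lemma}
The ideal $J:=Z\cap\tU\tchi$ contains a finite product of maximal ideals of $Z$.
\end{stmt}

\begin{proof}
Put $A=\tU/\tU\tchi$, and let $B$ be its subalgebra of $\ad\fg_0$-invariants. The adjoint action of $\fg_0$ on $A$ and on $U$ is semisimple; write $a\mapsto a^\natural$ for the projection onto the invariants.

Hilbert's argument shows that $B$ is a finitely generated right $Z$-module. Indeed, $A$ is a Noetherian right $U$-module, so $BU=\sum b_kU$ for finitely many $b_k\in B$. If $b=\sum b_ku_k$ lies in $B$, then $b=\sum b_ku_k^\natural$ with $u_k^\natural\in Z$.

Take $\nu$ outside the finite set $W\lambda+\Sigma$. By~\eqref{orbit}, $I_\nu+\tchi=\tZ$, and by Lemma~\ref{test}, $I_\nu\subseteq\tU\chi_\nu$. Hence $1\in A\chi_\nu$. Applying $\natural$ gives $1\in B\chi_\nu$, that is, $B=B\chi_\nu$. By Nakayama's lemma some element of $1+\chi_\nu$ kills $B$, and this element lies in $J$. Thus $J$ is contained in only finitely many maximal ideals. Since $Z$ is a finitely generated algebra, the claim follows.
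\end{proof}

\section{The equivalence of categories}

\subsection{Notation}\label{functors}
In this subsection $\chi=\chi_\mu$ is any maximal ideal of $Z$.

\subsubsection{}\label{exact}
A module lies in $\cC_r$ iff it has a filtration of length $r$ with factors in $\cC_1$. Every module in $\cC_\infty$ is an increasing union of such modules, and likewise for $\tC_r$ and $\tC_\infty$. The ideal $I_\mu$ kills $\Ind N$ for $N\in\cC_1$, by Lemma~\ref{test}, and $J$ kills every module in $\tC_1$. Hence $\Ind N$ is $\tZ$-finite for $N\in\cC_\infty$, and every $\tN\in\tC_\infty$ is $Z$-finite by Lemma~\ref{finite}. So $\Phi$ and $\Psi$ are exact and commute with increasing unions.

By~\ref{conv} we can fix
\begin{itemize}
\item $e\in Z$ acting on every $\tN\in\tC_1$ as the projection onto $\Psi\tN$;
\item $f\in\tZ$ acting on $\Ind N$, for every $N\in\cC_1$, as the projection onto $\Phi N$.
\end{itemize}

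\subsubsection{}
Define natural maps
\[
\eta:N\to\Psi\Phi N,\qquad \eps:\Phi\Psi\tN\to\tN
\]
as follows. The vector $\eta(v)$ is the $\tchi$-component of $1\otimes v$. The map $\eps$ is the restriction of the multiplication $\Ind\Psi\tN\to\tN$. The multiplication kills all other components, so
\begin{equation}\label{triangle}
\eps\eta(v)=v\qquad\text{for } v\in\Psi\tN .
\end{equation}

For $\tN\in\tC_1$ and $z\in Z$, view $ze$ as a $U$-map $\tN\to\Psi\tN$ and put $\iota_z:=\widehat{ze}$. Its image is killed by $\tchi$, so $\iota_z$ maps $\tN$ to $\Phi\Psi\tN$. By~\ref{trace},
\begin{equation}\label{key}
\pi\iota_z=ze,\qquad \eps\iota_z=\tau(ze)\qquad\text{on }\tN .
\end{equation}
Note that $\tau(ze)$ lies in $\tZ$, so it acts by a scalar which does not depend on $\tN\in\tC_1$.

\subsubsection{}\label{pq}
Counting with multiplicities, put
\[
p:=\#\{\sigma\in\Sigma\mid\lambda+\sigma\in W\mu\},\qquad
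q:=\#\{\sigma\in\Sigma\mid\mu-\sigma\in W\lambda\}.
\]
These numbers depend only on the orbits $W\lambda$ and $W\mu$. By Lemma~\ref{flags} and~\eqref{orbit}, they are the lengths of Verma flags of $\Psi\tM(w\lambda)$ and $\Phi M(w\mu)$ respectively, for any $w\in W$. Counting in two ways the triples $(\lambda',\sigma,\mu')\in W\lambda\times\Sigma\times W\mu$ with $\lambda'+\sigma=\mu'$ gives
\begin{equation}\label{count}
p\,|W\lambda|=q\,|W\mu| .
\end{equation}

\subsection{Choice of $\chi$}

\subsubsection{}\label{choice}
\begin{stmt}{Proposition}
There is $\sigma_0\in\Sigma$ such that $p=q=1$ for $\mu=\lambda+\sigma_0$.
\end{stmt}

\begin{proof}
Regard $\fh^*$ as a real vector space, and take a $W$-invariant Euclidean product $\langle-,-\rangle_0$ on it. For small $\zeta\in\mathbb C$ the form
\[
\langle\nu,\nu'\rangle:=\langle\nu,\nu'\rangle_0+\operatorname{Re}\bigl(\zeta\cdot(\nu,\nu')\bigr)
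\]
is again a $W$-invariant Euclidean product. For $\beta\in\Delta_1^+$ we have $(\lambda,\beta)\ne0$, so the equation $\langle\lambda,\beta\rangle=0$ confines $\zeta$ to a real line. Choose a small $\zeta$ outside these lines.

Then exactly one choice of signs maximizes $\langle\lambda,-\rangle$ on $\Sigma$, namely
\[
\sigma_0=\tfrac12\sum_{\beta\in\Delta_1^+}\operatorname{sgn}\langle\lambda,\beta\rangle\,\beta .
\]
Put $\mu=\lambda+\sigma_0$. For any other member $\sigma$ of $\Sigma$,
\[
\|\mu-\sigma\|^2=\|\lambda\|^2+2\langle\lambda,\sigma_0-\sigma\rangle+\|\sigma_0-\sigma\|^2>\|\lambda\|^2,
\]
so $\mu-\sigma\notin W\lambda$. Hence $q=1$. By its uniqueness, $\sigma_0$ is fixed by $\Stab_W\lambda$, so $|W\mu|\le|W\lambda|$. Now~\eqref{count} forces $p=1$.
\end{proof}

\subsection{}
Theorem~\ref{main} follows from Proposition~\ref{choice} and the next statement.

\subsubsection{}\label{equiv}
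\begin{stmt}{Theorem}
If $p=q=1$, then $\eta$ and $\eps$ are isomorphisms on $\cC_\infty$ and $\tC_\infty$ respectively. Moreover $\Phi(\cC_r)\subseteq\tC_r$ and $\Psi(\tC_r)\subseteq\cC_r$ for all $r$. The same holds for graded modules.
\end{stmt}

\emph{Outline of the proof.} We first treat a single Verma module, where all the maps involved are non-zero and hence bijective. Lemma~\ref{test} then carries this over to $\cC_1$, and formula~\eqref{key} carries it over to $\tC_1$.

\subsection{Proof of Theorem~\ref{equiv}}

\subsubsection{A Verma module}\label{step1}
Put $\tM=\tM(\lambda)$ and $M=\Psi\tM$. Since $p=1$, we have $M\cong M(\lambda+\sigma)$ for some $\sigma\in\Sigma$. By Lemma~\ref{flags}, $\tM$ is a factor of the Verma flag of $\Phi M$, which has length $q=1$. So $\Phi M\cong\tM$ and $\Psi\Phi M\cong M$. Consider the four maps
\[
M\xrightarrow{\ \eta\ }\Psi\Phi M\xrightarrow{\ \pi\ }M,
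\qquad
\tM\xrightarrow{\ \iota_1\ }\Phi M\xrightarrow{\ \eps\ }\tM .
\]
For $v\in M$ one has $\iota_1(v)\in\Psi\Phi M$, and $\eps\eta(v)=v=\pi\iota_1(v)$ by~\eqref{triangle} and~\eqref{key}. So none of the four maps is zero. Each is a map between isomorphic Verma modules, and therefore all four are bijective.

\subsubsection{The map $\eta$}\label{step2}
Let $N\in\cC_1$. The ideal $\tchi f$ kills $\Ind M$, because $f\Ind M\cong\tM$. By Lemma~\ref{test} it kills $\Ind N$. Thus $\Phi N\in\tC_1$, and consequently $\Psi\Phi N$ is spanned by the vectors $efu\otimes v$ with $u\in\tU$, $v\in N$.

One has $\eta(v)=f\otimes v$, so $\pi\eta(v)=E(f)v$. Since $f$ commutes with $U$, the element $E(f)$ lies in $Z$. Hence $\pi\eta$ is a scalar $c$ independent of $N$, and $c\ne0$ by~\ref{step1}.

The equality $\eta\pi=c$ on $\Psi\Phi N$ means that
\[
\bigl(fE(efu)-c\,efu\bigr)\otimes N=0\qquad\text{for all }u\in\tU .
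\]
It holds for $N=M$ by~\ref{step1}, and therefore for all $N\in\cC_1$ by Lemma~\ref{test}. So $\eta$ is bijective on $\cC_1$. By~\ref{exact} and the five lemma, it is bijective on $\cC_\infty$.

\subsubsection{The map $\eps$}\label{step3}
By~\ref{step1}, $\tau(e)=\eps\iota_1$ is non-zero on $\tM$. So the central element $\tau(e)=\sum x_iey_i$ acts by a non-zero scalar on every $\tN\in\tC_1$. In particular $\Psi\tN=e\tN$ vanishes only if $\tN=0$. Every non-zero module in $\tC_\infty$ has a non-zero submodule in $\tC_1$, so $\Psi$ kills no non-zero module in $\tC_\infty$.

Now let $\tN\in\tC_\infty$. By~\eqref{triangle} and~\ref{step2}, the map $\Psi(\eps):\Psi\Phi\Psi\tN\to\Psi\tN$ is bijective. The exact functor $\Psi$ thus kills the kernel and the cokernel of $\eps$. Hence $\eps$ is bijective.

\subsubsection{The subcategories}
We saw in~\ref{step2} that $\Phi(\cC_1)\subseteq\tC_1$. Take $z\in\chi$. Then $ze\tM=zM=0$, so $\tau(ze)$ kills $\tM$ and lies in $\tchi$. For any $\tN\in\tC_1$, formula~\eqref{key} now gives $\eps\iota_z=0$. Since $\eps$ is injective, $\iota_z=0$, and so $ze=\pi\iota_z$ vanishes on $\tN$. Thus $\Psi(\tC_1)\subseteq\cC_1$. Both inclusions extend to all $r$ by~\ref{exact}.

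\subsubsection{Graded case}
The algebras $Z$ and $\tZ$ are even, so the components of a graded module are graded. Hence $\Phi$ and $\Psi$ are defined on graded modules, and $\eta$ and $\eps$ are even. Their bijectivity and the two inclusions do not involve the grading. This completes the proof of Theorems~\ref{equiv} and~\ref{main}.\qed

\subsection{Remarks}

\subsubsection{}
The annihilation theorem $\Ann\tM(\lambda)=\tU\tchi$ of~\cite{G2} follows at once. Choose $\chi$ as in~\ref{choice}. If $u$ kills $\tM(\lambda)\cong\Phi M$, then $uf$ kills $\Ind M$. By Lemma~\ref{test}, $u$ kills $\Phi N$ for all $N\in\cC_1$. One of these modules is isomorphic to $\tU/\tU\tchi$, so $u\in\tU\tchi$.

\subsubsection{}
The algebra $\mathfrak{sl}(n,n)$, $n>1$, has no non-degenerate invariant form, and it has to be left out of the list in~\ref{conv}. Indeed, take a $W$-invariant $\lambda\neq0$. It is non-zero on every odd coroot, so it is strongly typical. The only $W$-invariant member of $\Sigma$ is $0$, and it occurs at least twice because $\sum_{i,j}(\epsilon_i-\delta_j)$ vanishes on $\fh$. Hence $p\ne1$ for every $\mu$. So either $\Psi\tM(\lambda)=0$, or $\Psi\Phi M(\mu)$ has at least two Verma factors.

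\section{Suitable ideals}\label{suitable}
This section is not needed for Theorem~\ref{main}. It determines all suitable $\chi$, and shows in particular that Theorem~\ref{equiv} covers every $\chi$ allowed in~\cite{G3}.

\subsection{}
Let $\tO$ be the category of finitely generated, $\fh$-diagonalizable, locally $\fn^+$-finite $\fg$-modules. Following~\cite{G2}, call $\chi$ a \emph{perfect mate} for $\tchi$ if $\Psi$ takes each Verma module in $\tC_1$ to a Verma module and kills no non-zero module in $\tC_1$.

We need two more classical facts. The stabilizer in $W$ of a weight is generated by reflections. By Verma's theorem (\cite{Hu}, 4.6), if $\alpha$ is a root of $\fg_0$ and $\nu(\alpha^\vee)\in\mathbb Z$, then one of $M(\nu)$, $M(s_\alpha\nu)$ embeds into the other.

\subsubsection{}
\begin{stmt}{Theorem}
For $\chi=\chi_\mu$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $p=q=1$;
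\item[(ii)] $\chi$ is suitable;
\item[(iii)] for some Verma module $\tM\in\tC_1$ which is projective in $\tO$, the $\fg_0$-module $M=\tM_\chi$ is Verma and $\tM=\tU M$;
\item[(iv)] $\chi$ is a perfect mate for $\tchi$.
\end{enumerate}
\end{stmt}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{equiv}.

(ii)$\Rightarrow$(iii). The module $\Psi\Phi M(\mu)\cong M(\mu)$ has a Verma flag of length $pq$. Comparing characters gives $p=q=1$. Choose $\lambda$ of maximal height in its orbit, and put $\tM=\tM(\lambda)$. By~\eqref{orbit}, the functor $\Hom_{\fg}(\tM,-)$ on $\tO$ takes the $(\lambda-\rho)$-weight space of the $\tchi$-component, so $\tM$ is projective. The module $\Psi\tM$ is Verma since $p=1$. It generates $\tM$ since $\eps$ is surjective.

(iii)$\Rightarrow$(iv). Here $p=1$, so $\Psi$ takes all Verma modules in $\tC_1$ to Verma modules. The map $\eps:\Phi M\to\tM$ is surjective, so it has a section $\psi$. The $U$-map $\pi\psi:\tM\to M$ is a scalar $c$ on $M$ and is zero on the other components; that is, $\pi\psi=ce$. By~\ref{trace}, $\psi=c\,\iota_1$, and so $c\,\tau(e)=\eps\psi$ is the identity of $\tM$. Thus $\tau(e)\notin\tchi$. As in~\ref{step3}, $\Psi$ kills no non-zero module in $\tC_1$.

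(iv)$\Rightarrow$(i). Again $p=1$, and we may assume that $\mu=\lambda+\sigma$ with $\sigma\in\Sigma$. Then $\Psi\tM(w\lambda)\cong M(w\mu)$ for all $w\in W$. Let $\mu_0=\lambda+\sigma_0$ be given by Proposition~\ref{choice}, and let $\Phi_0$ be the corresponding functor, so that $\Phi_0M(w\mu_0)\cong\tM(w\lambda)$.

Suppose that a reflection $s_\alpha$ fixes $\mu$. Then $\mu_0(\alpha^\vee)=(\sigma_0-\sigma)(\alpha^\vee)$ is an integer, since $\sigma_0-\sigma$ is a sum of weights of $\fg_1$. Applying $\Phi_0$ to Verma's embedding, we find that one of $\tM(\lambda)$, $\tM(s_\alpha\lambda)$ embeds into the other. The functor $\Psi$ turns this embedding into an injective, hence bijective, endomorphism of $M(\mu)$. By (iv) the cokernel of the embedding is zero, so $s_\alpha\lambda=\lambda$.

Therefore $\Stab_W\mu\subseteq\Stab_W\lambda$, and $|W\lambda|\le|W\mu|$. Now~\eqref{count} forces $q=1$.
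\end{proof}

Together with Proposition~\ref{choice}, this shows that every strongly typical $\tchi$ has a perfect mate.

\end{document}
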